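\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\newtheorem*{mconj}{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}

\title{Vanishing of $\theta$-coefficients in families of cyclic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $E$ be a semistable elliptic curve over $\Q$ of conductor $N$, with
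newform $f=\sum a_nq^n$. For $r\in\Q$ let $[r]$ be the plus modular symbol
of $E$, and fix an integer $\delta\geq 1$ such that every $\delta[r]$ is
integral. If $F$ is a real cyclic field of conductor $m$, the
{\it $\theta$-coefficients} of $E$ over $F$ are the integers
$$c_{F,\gamma}=\delta\sum_{\substack{a\in(\Z/m)^\times\\ \sigma_a|_F=\gamma}}[a/m],
\qquad \gamma\in\Gal(F/\Q).$$
Their Fourier transform gives the central values $L(E,\chi,1)$ for the
characters $\chi$ of $F$. The Atkin--Lehner relation provides a sign $w_F$
and an involution $\iota_F$ of the set $\Gal(F/\Q)$ with
$c_{F,\gamma}=w_F\,c_{F,\iota_F\gamma}$. Thus $c_{F,\gamma}=0$ when $w_F=-1$
and $\iota_F\gamma=\gamma$. We discard these pairs $(F,\gamma)$, and write
$\D_d(X)$ for the set of all other pairs with $[F:\Q]=d$ and $m<X$.

Mazur and Rubin base their heuristic for ranks of elliptic curves over
abelian fields on the following conjecture \cite[Conj.~6.2]{MR}, according
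to which the remaining coefficients do not concentrate anywhere. For real
$\alpha,\beta$ put
$$c^{\alpha,\beta}_{F,\gamma}=
\frac{c_{F,\gamma}\sqrt d}{\sqrt{\varphi(m)\log m}}\;m^\alpha(\log m)^\beta .$$

\begin{mconj}[Mazur--Rubin]
There exist $B_E>0$ and real numbers $\alpha_d,\beta_d$ $(d\geq3)$, with
$\alpha_d\varphi(d)$ bounded and $\beta_d\to0$, such that
\begin{equation}\label{eq:conj}
\limsup_{X\to\infty}
\frac{\#\{(F,\gamma)\in\D_d(X): a<c^{\alpha_d,\beta_d}_{F,\gamma}<b\}}{\#\D_d(X)}
<B_E\,(b-a)
\end{equation}
for all $d\geq 3$ and all $a<b$.
\end{mconj}

We show that this conjecture is false. Call a prime $\ell$
{\it exceptional} if $E$ has split multiplicative reduction at $\ell$, or if
$\ell$ is an odd prime of good reduction with $a_\ell=2$. Set
$$z_d(E)=\liminf_{X\to\infty}
\frac{\#\{(F,\gamma)\in\D_d(X):c_{F,\gamma}=0\}}{\#\D_d(X)}.$$

\begin{mthm}\label{mthm:1}
Suppose that $E$ has a prime $q$ of split multiplicative reduction and an
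exceptional prime $\ell\neq q$. Then $z_d(E)>0$ for every even $d\geq4$.
\end{mthm}

No normalization can remove a point mass at zero, so the conclusion does
not depend on the restrictions placed on $\alpha_d$ and $\beta_d$.

\begin{mcor}\label{mcor:1}
For $E$ as in Theorem~\ref{mthm:1} and $d\geq 4$ even, there are no
$\alpha_d,\beta_d,B_E$ for which (\ref{eq:conj}) holds for all $a<b$.
In particular, the conjecture fails for $X_0(11)$, and it fails for $100\%$
of semistable elliptic curves ordered by height.
\end{mcor}

The point mass need not be small. For suitable curves it accounts for
almost one seventh of the data in degree four.

\begin{mthm}\label{mthm:2}
Fix an even $d\geq4$ and $\epsilon>0$. If the sum of the reciprocals of the
split multiplicative primes of $E$ is large enough in terms of $d$ and
$\epsilon$, then
$$z_d(E)\geq\frac1{2d-1}-\epsilon.$$
\end{mthm}

These results are unconditional. They concern even degrees, whereas the
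computations displayed in \cite{MR} are for prime $d$. Those computations
suggested that one might take $\alpha_d=0$ throughout, still with
$\beta_d\to0$ \cite[Rems.~6.3, 6.6]{MR}. Under the generalized Riemann
hypothesis (GRH; see section~\ref{sec:prime} for the cases used) we rule
this out for every $E$.

\begin{mthm}\label{mthm:3}
Assume GRH, and let $d$ be an odd prime. Then all but a proportion
$O((\log\log X)^{-1/3})$ of the cyclic fields $F$ of degree $d$ and
conductor $m<X$ satisfy
$$\max_\gamma|c_{F,\gamma}|\leq\sqrt m\,\exp\bigl((\log\log X)^{2/3}\bigr).$$
\end{mthm}

\begin{mcor}\label{mcor:2}
Assume GRH, and let $d$ be an odd prime. If $\alpha<0$, or if $\alpha=0$ and
$\beta<\frac12$, then the distribution of $c^{\alpha,\beta}_{F,\gamma}$ on
$\D_d(X)$ tends to the point mass at zero. Hence exponents which satisfy
(\ref{eq:conj}) for odd primes $d$ and have $\beta_d\to0$ must have
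$\alpha_d>0$ for all large primes $d$.
\end{mcor}

The three theorems are proved below as Theorems~\ref{thm:atom},
\ref{thm:large} and~\ref{thm:size}. We do not decide whether
(\ref{eq:conj}) holds in odd degree with $\alpha_d>0$. Nor do our results
contradict the conjecture of \cite{MR} on finite generation of
Mordell--Weil groups; see Remark~\ref{rem:heuristic}.

\subsection{Statistics of modular symbols}

Petridis and Risager \cite{PR} proved that the numbers
$[a/m]/\sqrt{\log m}$ are asymptotically normal when one averages over both
$a$ and $m$. The variance for a single prime denominator was found in
\cite{BFKMMS}. A $\theta$-coefficient is a sum of $\varphi(m)/d$ symbols,
and $c^{0,0}_{F,\gamma}$ is normalized as though these were chosen at random.

Mazur and Rubin were aware that this model is too simple. They point out
that the random matrix predictions of Keating and Snaith \cite{KS} and of
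David, Fearnley and Kisilevsky \cite{DFK} leave no room for a non-zero
limiting distribution when $d=3$, and they introduce the exponents
$\alpha_d,\beta_d$ to obtain a much weaker statement. Related predictions
and computations for small algebraic $L$-values are given by Kisilevsky and
Nam \cite{KN}. As far as we know, (\ref{eq:conj}) had not been disproved
for any curve and any degree.

\subsection{Imprimitive $\theta$-elements}

Suppose that $d$ is even, and let $F'$ be the subfield of index two in $F$.
The image of $\theta_F=\sum c_{F,\gamma}\gamma$ in the group ring of $F'$ is
an imprimitive $\theta$-element: it carries an Euler factor at each prime
which ramifies in $F$ but not in $F'$. At an exceptional prime which splits
completely in $F'$, that factor is zero. This is the familiar source of
exceptional zeros in the work of Mazur, Tate and Teitelbaum \cite{MTT} and
Mazur and Tate \cite{MT}; for the primes with $a_\ell=2$ see also Ota
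\cite{Ota}.

The vanishing of the Euler factor makes $\theta_F$ odd under translation by
the element of order two. If $w_F=1$, then $\theta_F$ is also even under
$\iota_F$, so it vanishes wherever the two involutions agree. This imposes
only finitely many local conditions on $F$. Abelian fields were counted by
conductor by M\"aki \cite{Maki}, and their local statistics were determined
by Wood \cite{Wood}. We include a short proof of the case of Wood's theorem
that we need, because its generating series is used again for
Theorem~\ref{mthm:3}.

\subsection{The size of twisted $L$-values}

For prime $d$, the normalization $\alpha=\beta=0$ treats $|L(E,\chi,1)|$ as
having size $\sqrt{\log m}$. This is the expected root mean square, but the
typical value should be far smaller. Radziwi{\l}{\l} and Soundararajan
\cite{RS} proved an unconditional upper bound of this kind for quadratic
twists. For twists of order $d$ we use Soundararajan's conditional majorant
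for the logarithm of an $L$-function \cite{Sound}, in the form given by
Chandee \cite{Chandee}.

\subsection{Overview of the paper}

Section~\ref{sec:symbols} recalls the relations among modular symbols and
derives a criterion for a $\theta$-coefficient to vanish.
Section~\ref{sec:count} counts the fields which meet this criterion and
proves Theorems~\ref{mthm:1} and~\ref{mthm:2}. Section~\ref{sec:prime}
proves Theorem~\ref{mthm:3}. The last section deduces the corollaries and
works out examples, among them $X_0(11)$.

\subsection*{Notation}

We follow the normalizations of \cite{MR}, and quote that paper by the
numbering of its arXiv version. With $\Omega$ the real period of $E$,
$$[r]=\frac{\pi i}{\Omega}\left(\int_{i\infty}^{r}f(z)\,dz+
\int_{i\infty}^{-r}f(z)\,dz\right),$$
so that $[r]=[-r]=[r+1]$. A {\it split prime} of $E$ is a prime $p\mid N$
with $a_p=1$, that is, a prime of split multiplicative reduction. We put
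$\varepsilon_p=1$ if $p\nmid N$ and $\varepsilon_p=0$ if $p\mid N$.

For $a$ prime to $m$ we write $\sigma_a$ for the automorphism
$\zeta\mapsto\zeta^a$ of $\Q(\mu_m)$, and also for its restriction to any
subfield. We let $\FF_d(X)$ be the set of real cyclic fields of degree $d$
and conductor less than $X$. If $F$ is cyclic of even degree, $\tau$ denotes
the element of order two in $\Gal(F/\Q)$ and $F'$ its fixed field.

The conductor of a primitive Dirichlet character $\chi$ is $m(\chi)$. For a
prime $p$ we factor $\chi=\chi_p\chi^{(p)}$ into primitive characters of
$p$-power conductor and of conductor prime to $p$, and we set
$u_p(\chi)=\chi^{(p)}(p)$.

\section{Modular symbols}\label{sec:symbols}

\subsection{The Hecke relations}

For $m\geq1$ let
$$\theta_m=\delta\sum_{a\in(\Z/m)^\times}[a/m]\,\sigma_a
\in\Z[\Gal(\Q(\mu_m)/\Q)].$$
If $F$ has conductor $m$, then $\theta_m$ restricts to
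$\theta_F=\sum_\gamma c_{F,\gamma}\gamma$. The following compatibilities
are those of \cite{MT}.

\begin{lemma}\label{lem:hecke}
Let $\ell$ be a prime and let $n$ be prime to $\ell$.
\begin{enumerate}
\item The restriction of $\theta_{n\ell}$ to $\Q(\mu_n)$ is
$(a_\ell-\sigma_\ell-\varepsilon_\ell\sigma_\ell^{-1})\,\theta_n$.
\item If $\ell\mid N$ and $k\geq1$, the restriction of $\theta_{n\ell^k}$ to
$\Q(\mu_n)$ is $a_\ell^{k-1}(a_\ell-\sigma_\ell)\,\theta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is a Hecke eigenform, for all integers $b$ and $M\geq 1$ we have
\begin{equation}\label{eq:hecke}
\sum_{j=0}^{\ell-1}\left[\frac{b+jM}{M\ell}\right]
=a_\ell\,[b/M]-\varepsilon_\ell\,[\ell b/M].
\end{equation}
Take $M=n$ and $b$ prime to $n$. Exactly one numerator $b+jn$ is divisible
by $\ell$. Its term is $[b'/n]$, where $\ell b'\equiv b\pmod n$. The other
numerators are the lifts of $b$ to $(\Z/n\ell)^\times$. This gives~(1).

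If $\ell\mid M$ and $b$ is prime to $M$, then all the numerators are prime
to $M\ell$. So when $\ell\mid N$, the element $\theta_{M\ell}$ restricts to
$a_\ell\theta_M$. Together with (1) this gives~(2).
\end{proof}

\subsection{The Atkin--Lehner relation}

Let $F$ be real and cyclic of conductor $m$, and put $e=N/\gcd(m,N)$. As
$N$ is squarefree, $e$ is prime to $m$. Let $w_e$ be the eigenvalue on $f$
of the Atkin--Lehner operator $W_e$, and define
$$w_F=-w_e,\qquad \iota_F\gamma=\gamma^{-1}\sigma_e^{-1}.$$

\begin{lemma}\label{lem:AL}
We have $c_{F,\gamma}=w_F\,c_{F,\iota_F\gamma}$ for all $\gamma$. Moreover
$w_F=1$ if and only if the number of split primes of $E$ which are
unramified in $F$ is odd.
\end{lemma}

\begin{proof}
The first statement is \cite[Lemma~5.2]{MR}. It results from the identity
$[a'/m]=-w_e[a/m]$ for $aa'e\equiv-1\pmod m$, since $\sigma_{-1}$ is trivial
on $F$. The second follows from the formula $w_e=\prod_{p\mid e}(-a_p)$ of
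\cite{AL}.
\end{proof}

In the terminology of \cite{MR}, $\gamma$ is {\it generic} if
$\iota_F\gamma\neq\gamma$, and is {\it special}$^{\pm}$ if
$\iota_F\gamma=\gamma$ and $w_F=\pm1$. The set $\D_d(X)$ consists of the
generic and special$^+$ pairs with $F\in\FF_d(X)$.

\subsection{Forced zeros}

\begin{prop}\label{prop:zero}
Let $F$ be a real cyclic field of even degree. Suppose that some exceptional
prime $\ell$ ramifies in $F$ and splits completely in $F'$.
\begin{enumerate}
\item We have $c_{F,\gamma\tau}=-c_{F,\gamma}$ for all $\gamma$.
\item If $w_F=1$, then every $\gamma$ with $\gamma^2=\tau\sigma_e^{-1}$ is
generic and satisfies $c_{F,\gamma}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $m=n\ell^k$ with $\ell\nmid n$ and $k\geq1$. Then
$F'\subseteq\Q(\mu_n)$, and $\sigma_\ell$ acts trivially on $F'$.

If $\ell$ is a split prime of $E$, then $a_\ell-\sigma_\ell$ restricts to
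zero on $F'$. Otherwise $\ell$ is odd, and its inertia group in $F$ has
order two, so $k=1$. In this case $a_\ell-\sigma_\ell-\sigma_\ell^{-1}$
restricts to $2-1-1=0$. In both cases Lemma~\ref{lem:hecke} shows that
$\theta_F$ maps to zero in $\Z[\Gal(F'/\Q)]$. The coefficients of its image
are the sums $c_{F,\gamma}+c_{F,\gamma\tau}$, which proves~(1).

If $\gamma^2=\tau\sigma_e^{-1}$, then $\iota_F\gamma=\gamma\tau\neq\gamma$.
When $w_F=1$, Lemma~\ref{lem:AL} and (1) give
$c_{F,\gamma}=c_{F,\gamma\tau}=-c_{F,\gamma}$.
\end{proof}

\begin{remark}\label{rem:local}
Let $\chi$ be a primitive character which cuts out $F$. It identifies
$\Gal(F/\Q)$ with $\mu_d$, sending $\tau$ to $-1$ and $\sigma_e$ to
$\prod_{p\mid e}u_p(\chi)$. Since $\chi^2$ cuts out $F'$, the prime $\ell$
ramifies in $F$ and splits completely in $F'$ exactly when $\chi_\ell$ has
order two and $u_\ell(\chi)=\pm1$.
\end{remark}

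\section{Cyclic fields ordered by conductor}\label{sec:count}

\subsection{Generating series}

Fix $d\geq2$, and let $\kappa+1$ be the number of divisors of $d$. Let $\X$
be the set of primitive Dirichlet characters of order dividing $d$. For a
prime $p$ put
$$U_p=\begin{cases}\mu_{d/2}&\text{if $p=2$ and $8\mid d$},\\
\mu_d&\text{otherwise.}\end{cases}$$
Suppose that $8\mid d$. Then $2^{d/2}$ is the $d$-th power of each of
$\sqrt2$, $\sqrt{-2}$ and $1+\sqrt{-1}$, and one of these lies in
$\Z_p^\times$ for any given odd $p$. It follows that $u_p(\chi)\in U_p$ for
all $\chi\in\X$ and all $p$. Note that $-1\in U_p$ whenever $d$ is even.

Let $S$ be a finite set of primes containing those which divide $2d$. Let
$\X^S$ consist of the $\eta\in\X$ which are unramified at $S$. For an
$S$-unit $r\in\Q^\times$ define
$$Z_S(s,r)=\sum_{\eta\in\X^S}\eta(r)\,m(\eta)^{-s}.$$
Let $\zeta_r(s)$ be the product of the Dedekind zeta functions of the
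fields making up the algebra $\Q[T]/(T^d-r)$.

\begin{lemma}\label{lem:series}
~
\begin{enumerate}
\item We have $Z_S(s,r)=H(s)\,\zeta_r(s)/\zeta(s)$. Here $H$ is holomorphic
for $\re s>\frac12$, and is bounded for $\re s\geq\frac34$ in terms of $d$
and $\#S$ alone.
\item The series $Z_S(s,1)$ has a pole of order $\kappa$ at $s=1$. If
$r\in\Q^{\times d}$, or if $8\mid d$ and $r\in2^{d/2}\Q^{\times d}$, then
$\eta(r)=1$ for all $\eta\in\X^S$. For any other $r$, the order of the pole
of $Z_S(s,r)$ at $s=1$ is less than $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\notin S$ let $\nu_p(r)$ be the number of roots of $T^d-r$ in $\F_p$.
The characters in $\X$ of $p$-power conductor have conductor $1$ or $p$, and
the sum of their values at $r$ is $\nu_p(r)$. Hence
$$Z_S(s,r)=\prod_{p\notin S}\bigl(1+(\nu_p(r)-1)p^{-s}\bigr).$$
Since $T^d-r$ is separable modulo $p$, the number $\nu_p(r)$ is also the
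coefficient of $p^{-s}$ in $\zeta_r(s)$. So for $\re s>\frac12$ the Euler
factor of $H$ at $p\notin S$ is $1+O_d(p^{-2\re s})$, while the factor at
$p\in S$ is $O_d(1)$. This proves~(1).

By (1), the pole at $s=1$ has order at most $k(r)-1$, where $k(r)$ is the
number of irreducible factors of $T^d-r$. For $r=1$ every Euler factor of
$H(1)$ is positive, so the order is exactly $k(1)-1=\kappa$.

The splitting field of $T^d-r$ contains $\mu_d$ and is unramified outside
$S$. Both $\nu_p(r)$ and $\nu_p(1)$ are functions of the Frobenius class of
$p$ in its Galois group. By Burnside's lemma their means over that group are
$k(r)$ and $k(1)$. Now $\nu_p(r)$ is either $0$ or $\nu_p(1)$. By
Chebotarev's theorem we conclude that $k(r)<k(1)$, unless $r$ is a $d$-th
power modulo every $p\notin S$. By the Grunwald--Wang theorem
\cite[Ch.~X]{AT}, the latter holds precisely when $r\in\Q^{\times d}$, or
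$8\mid d$ and $r\in2^{d/2}\Q^{\times d}$.
\end{proof}

\subsection{Local statistics}

Let $\X^*(X)$ be the set of even primitive characters of order exactly $d$
and conductor less than $X$. Each field in $\FF_d(X)$ is cut out by exactly
$\varphi(d)$ of them, so averages over fields may be computed on $\X^*(X)$.
The next result is a case of the theorems of \cite{Maki} and \cite{Wood}.

\begin{prop}\label{prop:local}
~
\begin{enumerate}
\item Both $\#\X^*(X)$ and $\#\{\chi\in\X:m(\chi)<X\}$ are asymptotic to
positive multiples of $X(\log X)^{\kappa-1}$.
\item Let $S$ be a finite set of primes. As $X\to\infty$, the joint
distribution on $\X^*(X)$ of the variables $\chi_p$ and $u_p(\chi)$, for
$p\in S$, has a limit in which all of them are independent. In the limit
$u_p$ is uniform on $U_p$, and $\chi_p$ equals a given $\xi\in\X$ of
$p$-power conductor with probability proportional to $1/m(\xi)$.
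\end{enumerate}
\end{prop}

\begin{proof}
We may enlarge $S$ to contain the primes dividing $2d$. Put
$$V=(\mu_2\cap\mu_d)\times\prod_{p\in S}U_p,\qquad
v(\chi)=\bigl(\chi(-1),(u_p(\chi))_{p\in S}\bigr)\in V.$$
Let $R$ be the quotient of the group of $S$-units by its $d$-th powers and,
if $8\mid d$, by $2^{d/2}$. Evaluation at $-1$ and at the primes of $S$
identifies the character group of $R$ with $V$. For $\eta\in\X^S$, the
element $v(\eta)$ corresponds to $r\mapsto\eta(r)$. Thus for $v\in V$,
$$\sum_{\substack{\eta\in\X^S\\ v(\eta)=v}}m(\eta)^{-s}
=\frac1{\#V}\sum_{r\in R}\overline{v(r)}\,Z_S(s,r).$$
This series has non-negative coefficients. By Lemma~\ref{lem:series} it is
holomorphic on $\re s\geq1$ except for a pole of order $\kappa$ at $s=1$,
and the leading coefficient there comes from $r=1$ alone. Delange's
Tauberian theorem \cite{Delange} now shows that the number of $\eta\in\X^S$
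with $v(\eta)=v$ and $m(\eta)<X$ is asymptotic to $CX(\log X)^{\kappa-1}$,
where $C>0$ does not depend on $v$.

Every $\chi\in\X$ is uniquely a product $\xi\eta$, with $\eta\in\X^S$ and
$\xi=\prod_{p\in S}\chi_p$. There are finitely many possible $\xi$. We have
$m(\chi)=m(\xi)m(\eta)$ and $v(\chi)=v(\xi)v(\eta)$. Hence the number of
$\chi\in\X$ of conductor less than $X$ with prescribed $\xi$ and prescribed
$v(\chi)$ is asymptotic to
$$\frac{C}{m(\xi)}\,X(\log X)^{\kappa-1}.$$
The same count for the proper divisors of $d$ shows that the characters of
order less than $d$ are negligible. Restricting to $\chi(-1)=1$, we obtain
the proposition.
\end{proof}

\subsection{The density of vanishing coefficients}

For the rest of this section $d\geq4$ is even.

\begin{thm}\label{thm:atom}
Let $q$ be a split prime of $E$ and let $\ell\neq q$ be an exceptional
prime. For a positive proportion of the real cyclic fields $F$ of degree
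$d$, the identity of $\Gal(F/\Q)$ is generic and $c_{F,1}=0$. In particular
$z_d(E)>0$.
\end{thm}

\begin{proof}
Let $S$ be the set of primes dividing $N\ell$. Consider the
$\chi\in\X^*(X)$ such that
\begin{enumerate}
\item $\chi_q=1$ and $u_q(\chi)=-1$;
\item $\chi_p$ has order two for every $p\in S$ other than $q$;
\item $u_\ell(\chi)=1$.
\end{enumerate}
By Proposition~\ref{prop:local} their proportion tends to a positive limit.

Let $F$ be the field cut out by such a character. The only prime divisor of
$N$ which is unramified in $F$ is $q$. So $e=q$, and $w_F=1$ by
Lemma~\ref{lem:AL}. By Remark~\ref{rem:local} we have $\sigma_e=\tau$, and
$\ell$ ramifies in $F$ and splits completely in $F'$.
Proposition~\ref{prop:zero} therefore applies with $\gamma=1$. The last
assertion follows because $\#\D_d(X)\leq d\,\#\FF_d(X)$.
\end{proof}

\begin{thm}\label{thm:large}
Let $P$ be the set of odd split primes of $E$, and put
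$\rho=\sum_{\ell\in P}1/\ell$. Then
$$z_d(E)\geq\frac1{2d-1}-O(\exp(-\rho/d)),$$
with an absolute implied constant.
\end{thm}

\begin{proof}
We compute in the limiting distribution of Proposition~\ref{prop:local},
with $S$ the set of primes dividing $N$. For $\ell\in P$ let
$g=\gcd(d,\ell-1)$, so that $2\leq g<\ell$. There are $g-1$ non-trivial
choices for $\chi_\ell$, each of probability $1/(\ell+g-1)$, and exactly one
of them has order two. In particular the probability $\pi_\ell$ that $\ell$
ramifies satisfies $1/(2\ell)\leq\pi_\ell<1/2$.

Let $A$ be the event that for some $\ell\in P$ the character $\chi_\ell$ has
order two and $u_\ell=\pm1$. For a single $\ell$ this has probability at
least $1/(d\ell)$, so $A$ fails with probability at most $\exp(-\rho/d)$.
Let $B$ be the event that some $\ell\in P$ is unramified. It fails with
probability at most $2^{-\#P}\leq\exp(-\rho)$. By Lemma~\ref{lem:AL}, the
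sign $-w_F$ is a product of independent signs, one for each split prime.
The mean of $w_F$ therefore has absolute value at most
$$\prod_{\ell\in P}(1-2\pi_\ell)\leq\exp(-\rho).$$

Let $y_0$ be the number of solutions of $\gamma^2=\sigma_e^{-1}$, and $y_1$
the number of solutions of $\gamma^2=\tau\sigma_e^{-1}$. Each is $0$ or $2$.
Condition on all the $\chi_p$, and on $u_p$ for those $p\in S$ which ramify.
This determines $e$ and $w_F$, and whether $A$ and $B$ occur. If $B$ occurs,
then $e$ has an odd prime factor, so $\prod_{p\mid e}u_p$ is still uniform
on $\mu_d$. In that case $y_0$ and $y_1$ both have conditional mean one.

If $A$ occurs and $w_F=1$, then Proposition~\ref{prop:zero} gives $y_1$
generic elements with vanishing coefficient. The mean number of zeros
obtained in this way is at least the probability that $A$ and $B$ occur and
$w_F=1$, which is $\frac12+O(\exp(-\rho/d))$.

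On the other hand, $F$ contributes $d$ pairs to $\D_d(X)$ if $w_F=1$, and
$d-y_0$ pairs if $w_F=-1$. The mean contribution is
$d-\frac12+O(\exp(-\rho/d))$, and is at least $d-2$. Taking the quotient of
the two means gives the theorem.
\end{proof}

\section{Fields of prime degree}\label{sec:prime}

In this section $d$ is an odd prime. We assume the Riemann hypothesis for
$\zeta(s)$, for Dirichlet $L$-functions, and for the twists of $L(E,s)$ and
$L(\Sym^2E,s)$ by Dirichlet characters. A semistable curve does not have
complex multiplication, so the twists of $L(\Sym^2E,s)$ are entire
\cite{GJ}.

Implied constants may depend on $E$ and $d$. We take $X$ large, and write
$\LL=\log\log X$ and $\lambda(p)=a_p/\sqrt p$. Here $\kappa=1$, so
Proposition~\ref{prop:local} gives $\#\FF_d(X)\asymp X$.

\subsection{The non-trivial characters}

Put $x=X^{1/\sqrt{\LL}}$. The function
$$W(t)=t^{-1/\log x}\,\frac{\log(x/t)}{\log x}$$
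decreases from $1$ to $0$ on $[1,x]$. Define
$$Q(\chi)=\sum_{p\leq x}\frac{\lambda(p)\chi(p)}{\sqrt p}\,W(p).$$

\begin{lemma}\label{lem:majorant}
For $\chi\in\X^*(X)$ we have
$\log|L(E,\chi,1)|\leq\re Q(\chi)+O(\sqrt{\LL})$.
\end{lemma}

\begin{proof}
Since $N$ is squarefree and $\chi$ is primitive, $L(E,\chi,s)$ is the
$L$-function of a newform of level dividing $Nm(\chi)^2$. Let $b(p^k)$ be
the sum of the $k$-th powers of the roots of
$T^2-\lambda(p)T+\varepsilon_p$, so that $|b(p^k)|\leq2$. Chandee's
inequality \cite[Thm.~2.1]{Chandee}, with its free parameter equal to one,
states that
$$\log|L(E,\chi,1)|\leq\re\sum_{p^k\leq x}
\frac{b(p^k)\chi(p)^k}{k\,p^{k/2}}\,W(p^k)
+O\left(\frac{\log X}{\log x}\right).$$
The error is $O(\sqrt{\LL})$. The terms with $k=1$ give $Q(\chi)$, and those
with $k\geq3$ give $O(1)$.

For $p\nmid N$ we have $b(p^2)=(\lambda(p)^2-1)-1$, and $\lambda(p)^2-1$ is
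the normalized coefficient of $\Sym^2E$ at $p$. The character $\chi^2$ is
non-trivial. The conditional prime number theorem \cite[Thm.~5.15]{IK},
applied to $\Sym^2E\otimes\chi^2$ and to $\chi^2$, thus gives
$$\sum_{p\leq y}b(p^2)\chi(p)^2\log p\ll\sqrt y\,(\log X)^2
\qquad(2\leq y\leq X).$$
By partial summation the terms with $k=2$ and $p>(\log X)^6$ contribute
$O(1)$. The other terms with $k=2$ contribute $O(\log\LL)$, by Mertens'
theorem.
\end{proof}

\begin{lemma}\label{lem:variance}
We have $\sum_{\chi\in\X^*(X)}|Q(\chi)|^2\ll X\LL$.
\end{lemma}

\begin{proof}
By positivity it is enough to bound
$\sum_{\chi\in\X}|Q(\chi)|^2\exp(-m(\chi)/X)$. Expand the square as a sum
over pairs of primes $p,p'\leq x$. By Proposition~\ref{prop:local}(1), the
pairs with $p=p'$ contribute $\ll X\sum_{p\leq x}1/p\ll X\LL$.

For $p\neq p'$ put $r=p/p'$ and $S=\{2,d,p,p'\}$. A character of odd order
is unramified at $2$, so
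\begin{equation}\label{eq:offdiag}
\sum_{\chi\in\X}\frac{\chi(p)\overline{\chi(p')}}{m(\chi)^s}
=Z_S(s,r)\sum_\xi\frac{\xi(p)\overline{\xi(p')}}{m(\xi)^s},
\end{equation}
where $\xi$ runs over the $d$ characters in $\X$ of $d$-power conductor.

The polynomial $T^d-r$ is Eisenstein at $p$. Hence $\zeta_r$ is the zeta
function of a single field, of degree $d$ and discriminant $x^{O(1)}$. The
function $(s-1)\zeta_r(s)$ is entire, and by the convexity bound it is
$\ll(x(1+|s|))^{O(1)}$ in the strip $\frac34\leq\re s\leq2$. By the Riemann
hypothesis, $1/((s-1)\zeta(s))$ is holomorphic and of polynomial growth in
this strip. Lemma~\ref{lem:series}(1) now shows that (\ref{eq:offdiag}) is
holomorphic and $\ll(x(1+|s|))^{O(1)}$ there.

Integrate (\ref{eq:offdiag}) against $\Gamma(s)X^s$ on the line $\re s=2$,
and move the contour to $\re s=\frac34$. We obtain
$$\sum_{\chi\in\X}\chi(p)\overline{\chi(p')}\exp(-m(\chi)/X)
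\ll X^{3/4}x^{O(1)}.$$
There are at most $x^2$ pairs, and $x=X^{o(1)}$. So the pairs with
$p\neq p'$ contribute $o(X)$.
\end{proof}

\subsection{The trivial character}

Let $t_F=\sum_\gamma c_{F,\gamma}$, and write $m_F$ for the conductor of $F$.

\begin{lemma}\label{lem:trivial}
We have $\sum_{F\in\FF_d(X)}|t_F|/\sqrt{m_F}\ll X$.
\end{lemma}

\begin{proof}
The conductor of $F$ is $n$ or $d^2n$, where $n$ is a product of distinct
primes congruent to $1$ modulo $d$. The number of fields with a given $n$ is
$\ll\prod_{p\mid n}(d-1)$. Applying Lemma~\ref{lem:hecke}(1) at each prime
dividing $n$ gives $t_F\ll\prod_{p\mid n}(|a_p|+2)$.

The sum in question is therefore $\ll\sum_{n\leq X}h(n)$. Here $h$ is the
multiplicative function supported on squarefree integers with
$h(p)=(d-1)(|\lambda(p)|+2/\sqrt p)$ for $p\equiv1\pmod d$, and $h(p)=0$
otherwise. As $h(p)$ is non-negative and bounded,
\cite[Thm.~III.3.5]{Tenenbaum} gives
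$$\sum_{n\leq X}h(n)\ll\frac X{\log X}
\exp\Bigl(\sum_{p\leq X}\frac{h(p)}p\Bigr).$$

We have $|\lambda(p)|\leq1+\frac12(\lambda(p)^2-1)$. The sum of
$(\lambda(p)^2-1)/p$ over $p\equiv1\pmod d$ converges, by the prime number
theorem for the twists of $\Sym^2E$ by characters modulo $d$. Mertens'
theorem for this progression then gives
$\sum_{p\leq X}h(p)/p\leq\LL+O(1)$, and the lemma follows.
\end{proof}

\subsection{The size of the coefficients}

\begin{thm}\label{thm:size}
All but $O(X\LL^{-1/3})$ of the fields $F\in\FF_d(X)$ satisfy
$|c_{F,\gamma}|\leq\sqrt{m_F}\,\exp(\LL^{2/3})$ for every $\gamma$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:variance}, only $O(X\LL^{-1/3})$ fields have a non-trivial
character $\chi$ with $|Q(\chi)|>\frac12\LL^{2/3}$. By
Lemma~\ref{lem:trivial}, only $O(X/\LL)$ fields have
$|t_F|>\LL\sqrt{m_F}$. Let $F$ be any other field.

Since $d$ is prime, each non-trivial character $\chi$ of $F$ has conductor
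$m_F$. The formula of Birch and Stevens \cite[Cor.~3.4]{MR} then gives
$|\overline\chi(\theta_F)|=\delta\sqrt{m_F}\,|L(E,\chi,1)|/\Omega$. By
Fourier inversion and Lemma~\ref{lem:majorant},
$$|c_{F,\gamma}|\leq\frac1d\Bigl(|t_F|+\sum_{\chi\neq1}|\overline\chi(\theta_F)|\Bigr)
\leq\sqrt{m_F}\,\exp\Bigl(\tfrac12\LL^{2/3}+O(\sqrt{\LL})\Bigr).$$
For large $X$ this implies the stated bound.
\end{proof}

\section{Applications to the conjecture and examples}

\subsection{The conjecture of Mazur and Rubin}

\begin{proof}[Proof of Corollary~\ref{mcor:1}]
Take $(a,b)=(-\epsilon,\epsilon)$. Whatever the exponents, the left side of
(\ref{eq:conj}) is at least $z_d(E)$, which is positive by
Theorem~\ref{thm:atom}. So (\ref{eq:conj}) fails as soon as
$2\epsilon B_E\leq z_d(E)$. The hypothesis of the theorem is checked for
$X_0(11)$ in Example~\ref{ex:11}.

The hypothesis also holds for every semistable curve with two split primes.
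Order the curves $y^2=x^3+Ax+B$ by height. For $p\geq5$ the reduction has a
split node exactly when $(A,B)\equiv(-3u^2,2u^3)\pmod p$ with $3u$ a
non-zero square. This accounts for a proportion $(p-1)/(2p^2)$ of the
residue classes, and the sum of these proportions diverges. By the Chinese
remainder theorem, the curves with at most one split prime have density
zero. Since the semistable curves have positive density (see \cite{CS}), the
last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mcor:2}]
Each field contributes between $d-1$ and $d$ pairs to $\D_d(X)$. We may
therefore ignore the fields excluded in Theorem~\ref{thm:size}, and the
$O(\sqrt X)$ fields with $m<\sqrt X$. Since $m/\varphi(m)\ll\log\log m$, the
other fields satisfy
$$|c^{\alpha,\beta}_{F,\gamma}|\leq m^\alpha(\log m)^{\beta-\frac12+o(1)}.$$
Under either hypothesis on $(\alpha,\beta)$ this tends to zero uniformly.
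The left side of (\ref{eq:conj}) is then $1$ for every interval containing
zero, so such exponents are not admissible. If $\beta_d\to0$, then
$\beta_d<\frac12$ for large $d$, which leaves only $\alpha_d>0$.
\end{proof}

\begin{remark}\label{rem:heuristic}
Suppose that $w_F=1$ and $\iota_F\gamma=\gamma\tau$. For a faithful
character $\chi$ of $\Gal(F/\Q)$, the terms at $\gamma$ and $\gamma\tau$
cancel in $\chi(\theta_F)$. So the zeros of Proposition~\ref{prop:zero}(2)
say nothing about $L(E,\chi,1)$, and these coefficients are not among those
selected in \cite[\S8]{MR} to model its vanishing. That heuristic could
equally be based on a version of (\ref{eq:conj}) from which these pairs have
been removed. Corollary~\ref{mcor:2} applies unchanged to such a version.
\end{remark}

\subsection{Examples}

\begin{example}\label{ex:11}
Let $E=X_0(11)$, the first of the three curves tested in \cite{MR}. It has
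split multiplicative reduction at $11$, and
$E[5]\cong\Z/5\oplus\mu_5$ (see \cite{Mazur}). Since $101\equiv1\pmod5$, the
order of $E(\F_{101})$ is a multiple of $25$. By Hasse's bound it lies
between $82$ and $122$, so it equals $100$. Thus $a_{101}=2$, and
Theorem~\ref{mthm:1} applies with $q=11$ and $\ell=101$.

For an explicit zero, let $\psi$ be a quartic character modulo $5$ and put
$$\chi=\psi\cdot\left(\frac{\cdot}{3}\right)\left(\frac{\cdot}{101}\right).$$
This is an even quartic character of conductor $1515$ with $\chi(11)=1$. The
prime $101$ splits in $F'=\Q(\sqrt5)$, and $w_F=1$. By
Proposition~\ref{prop:zero}, the $200$ symbols $[a/1515]$ with $\chi(a)=i$
sum to zero.

We can also bound $z_4(E)$. In the limit of Proposition~\ref{prop:local},
the conditions $\chi_{11}=1$ and $u_{11}=\pm1$ have joint probability
$\frac{11}{12}\cdot\frac12$. The conditions that $\chi_{101}$ have order two
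and $u_{101}=\pm1$ have joint probability $\frac1{104}\cdot\frac12$. A field
which meets all four has two vanishing generic coefficients. Two pairs are
discarded from $\D_4(X)$ when $11$ ramifies, and none otherwise, so the mean
number of pairs per field is $4-\frac2{12}$. Hence
$$z_4(X_0(11))\geq\frac{2\cdot\frac{11}{24}\cdot\frac1{208}}{23/6}
=\frac{11}{9568}.$$
\end{example}

\begin{example}
For an integer $t\geq1$ consider
$$E_t:\quad y^2+xy=x^3+t.$$
This equation has $c_4=1$ and discriminant $-t(1+432t)$, so $E_t$ is
semistable. Modulo a prime dividing $t$ it has a node with tangents $y=0$
and $y=-x$. Every such prime is therefore split, and the conjecture fails
for $E_t$ whenever $t$ has two distinct prime factors. If $t$ is the product
of the first $k$ primes, Theorem~\ref{thm:large} gives
$z_4(E_t)\geq\frac17-o(1)$ as $k\to\infty$.
\end{example}

Two classes of curves are not settled by Theorem~\ref{mthm:1}. If $E$ has
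exactly one split prime, we need an odd prime with $a_\ell=2$. The
conjecture of Lang and Trotter \cite{LT} predicts infinitely many, but we do
not know how to produce one for every $E$. If $E$ has no split prime, then
$w_F=-1$ for all $F$ and Proposition~\ref{prop:zero} gives no zeros. Is
$z_d(E)=0$ for these curves, and for all curves when $d$ is odd? More
generally, do almost all of the pairs in $\D_d(X)$ that are not of the type
in Remark~\ref{rem:heuristic} have a non-zero coefficient?

\end{document}
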